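\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The full Cram\'er expansion for double- and multi-index\\ permutation statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be any double-index permutation statistic, let $\sigma^2$ be its variance, and let $\delta$ be the largest change in $W$ caused by one transposition. We prove that Cram\'er's expansion for $\p(W-\E W>x\sigma)$ holds throughout $0\le x\le c\sigma/\delta$, with relative error $O((1+x)\delta/\sigma)$. No condition is imposed on the array defining $W$, the size of the permutation does not enter, and both the range and the error have the best possible order. The theorem holds for any fixed number of indices and extends to random arrays. It strengthens recent results of Liu, Shao and Xu and of Liu, Liu and Lu, whose ranges $n^{1/6}$ and $n^{1/4}$ in the classical scaling become $n^{1/2}$. For Chatterjee's rank correlation we find the leading correction to the normal tail. The main step is to show that $\E e^{zW}$ has no zeros in a complex disc of radius $c/\delta$.
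\end{abstract}

\section{Introduction}

Let $\pi$ be uniformly distributed on the symmetric group $S_n$. A double-index permutation statistic (DIPS) is a random variable
\[
W=\sum_{i,j=1}^n\xi(i,j,\pi(i),\pi(j)),
\]
where $\xi$ is a real array. This class contains the generalized correlation coefficients of \citet{Dan}, the graph-based statistics of \citet{FR}, the numbers of descents and inversions, and the rank correlation of \citet{Cha}. Berry--Esseen bounds were proved by \citet{Bol} for single-index sums and by \citet{ZBCL} and \citet{BC} for DIPS. Certain sparse statistics were treated by \citet{Ful} and \citet{FaR}.

For small tail probabilities, the relevant error is the relative one. The model result is Cram\'er's theorem \citep[Chapter VIII]{Pet}. If $X$ is a standardized sum of $n$ i.i.d.\ variables with an exponential moment, then
\begin{equation}\label{eq:classical}
\frac{\p(X>x)}{1-\Phi(x)}=e^{L(x)}\Big\{1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big\},\qquad 0\le x=o(\sqrt n),
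\end{equation}
where $L$ is a power series determined by the cumulants. Dropping $e^{L(x)}$ gives the error $(1+x^3)/\sqrt n$ for $x\le n^{1/6}$.

For single-index sums, results of the latter kind are due to \citet{CFS}, \citet{Fro} and \citet{LZ}. For DIPS, \citet{LSX} consider a normalized statistic whose centered arrays satisfy four boundedness conditions with a common parameter $\delta$. They obtain the relative error
\begin{equation}\label{eq:LSX}
O(1)(1+x^2)\big(\sqrt n\,\delta^2+n\delta^3+n\delta^3x+\delta\big)
\end{equation}
in a range where $\delta x^3$ and $n\delta^3x^3$ are bounded. More recently, \citet[Theorem 3.2]{LLL} retained the first term of $L$ for single-index sums with bounded random entries, with error $O(n\delta^3(1+x^2))$. In the most favorable case $\delta\asymp n^{-1/2}$, these two results reach $x\asymp n^{1/6}$ and $x\asymp n^{1/4}$, respectively. Neither bound tends to zero unless $\delta=o(n^{-1/3})$.

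This paper proves the whole of \eqref{eq:classical} for every DIPS, and for statistics with any fixed number of indices. The role of $n^{-1/2}$ is played by the largest change in the standardized statistic under a transposition. This parameter does not depend on the array chosen to represent the statistic, and it may tend to zero arbitrarily slowly.

The proof bounds all cumulants at once. It has two parts. The first shows that $\E e^{zW}\neq0$ in a disc. The closest earlier result is that of \citet[Theorem 2.3]{BS}, building on \citet{Bar}. It gives such a disc for symmetric pair interactions on a graph, with radius inversely proportional to the maximum degree times the largest entry. We borrow their scheme of fixing values of $\pi$ inductively and exchanging two fixed values. To work without any bound on the entries, we interpolate each exchange by a complex parameter and carry a positivity property of complex expectations through the induction. The second part is a Bernstein-type bound for real $z$ in terms of the true variance. It uses the entropy method as in \citet{BG} and \citet{BLM}; for other concentration inequalities for such statistics, see \citet{Dub} and \citet{ZXDH}. The passage from zero-free regions to cumulant bounds is a known device \citep[see, e.g.,][]{MS}, and the passage from cumulant bounds to tails is classical \citep{SS,DJS}.

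Section \ref{sec:main} states the results and shows that they are sharp. Section \ref{sec:app} gives applications. The main theorem is proved in Section \ref{sec:proof}, and the remaining proofs are in Section \ref{sec:other}.

\section{Main results}\label{sec:main}

Let $n\ge2$ and $d\ge1$. For $\bi=(i_1,\dots,i_d)\in[n]^d$, put $\pi(\bi)=(\pi(i_1),\dots,\pi(i_d))$. A function $F:S_n\to\mathbb C$ has \emph{order at most $d$} if
\[
F(\pi)=\sum_{\bi\in[n]^d}\xi(\bi,\pi(\bi))
\]
for some array $\xi$. Indices may repeat, so terms with fewer indices are included. DIPS are the real functions of order at most $2$. The letter $\tau$ always denotes a transposition, and we write
\[
D_\tau F(\pi)=F(\pi)-F(\pi\tau),\qquad \delta(F)=\max_{\pi,\tau}|D_\tau F(\pi)|.
\]
The constants $c,C>0$ are absolute unless they carry subscripts.

Suppose that $X$ has mean $0$ and variance $1$, and that $K(t)=\log\E e^{tX}$ is finite near $0$. Let $\gamma_r=K^{(r)}(0)$ be its cumulants, and let $t(x)$ be the solution of $K'(t)=x$ near $0$. The \emph{Cram\'er series} of $X$ is
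\[
L(x)=\frac{x^2}2+K(t(x))-xt(x)=\sum_{r\ge3}\lambda_rx^r=\frac{\gamma_3}6x^3+\frac{\gamma_4-3\gamma_3^2}{24}x^4+\cdots.
\]

\begin{theo}\label{thm:main}
Let $W$ be a real statistic of order at most $d$ with variance $\sigma^2>0$. Put $X=(W-\E W)/\sigma$, and let $\ve\ge\delta(W)/\sigma$. Then
\begin{equation}\label{eq:cum}
|\gamma_r|\le 64d\;r!\,(201^d\ve)^{r-2},\qquad r\ge3.
\end{equation}
Moreover, there are $c_d,C_d>0$, depending only on $d$, such that $|\lambda_r|\le(C_d\ve)^{r-2}$ for $r\ge3$ and
\begin{equation}\label{eq:main}
\left|\frac{\p(X>x)}{1-\Phi(x)}\,e^{-L(x)}-1\right|\le C_d(1+x)\ve,\qquad 0\le x\le c_d/\ve.
\end{equation}
\end{theo}

We take $c_d\le1/(2C_d)$, so that in this range
\begin{equation}\label{eq:trunc}
|L(x)-\gamma_3x^3/6|\le 2C_d^2\ve^2x^4 .
\end{equation}
The lower tail is covered by applying the theorem to $-W$.

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}, $\sup_x|\p(X\le x)-\Phi(x)|\le C_d\ve$. For every $A>0$,
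\begin{equation}\label{eq:cor1}
\left|\frac{\p(X>x)}{1-\Phi(x)}-1\right|\le C_{d,A}(1+x^3)\ve,\qquad 0\le x\le A\ve^{-1/3}.
\end{equation}
If $\E X^3=0$, the left side is at most $C_{d,A}\{(1+x)\ve+x^4\ve^2\}$ for $0\le x\le A\ve^{-1/2}$.
\end{cor}

\begin{remark}[Comparison with \eqref{eq:LSX}]
The four conditions of \citet{LSX} imply $\delta(W)\le16\delta$, as they check at the start of their proof. Thus \eqref{eq:cor1} applies to their statistics with $\ve\asymp\delta$. The Poincar\'e inequality \eqref{eq:poincare} below gives $\sigma^2\le n\delta(W)^2$, so we always have $\ve\le n\ve^3$. Hence \eqref{eq:cor1} is never of larger order than \eqref{eq:LSX}, and it improves the term $n\delta^3(1+x^3)$ by the factor $n\delta^2$. This factor is large for unbalanced samples and sparse graphs; see Section \ref{sec:app}.
\end{remark}

\begin{remark}[The range and the error are optimal]\label{rem:sharp}
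Let $n$ be even, $1\le m\le n/2$, and $W=\#\{i\le m:\pi(i)\le n/2\}$. Then $\delta(W)=1$ and $\sigma^2=m(n-m)/(4(n-1))\in[m/8,m/4]$. Take $\ve=1/\sigma$. Since $W-\E W\le m/2\le4\sigma^2$, we have $\p(X>x)=0$ for $x\ge4/\ve$. So no relative approximation of the tail extends beyond the order $1/\ve$.

Next, $\p(X>x)$ is constant on consecutive intervals of length $\ve$. In the range of \eqref{eq:main}, we have $|L'(x)|\le x/10$ by \eqref{eq:tx} below, and $\Phi'(x)/(1-\Phi(x))\ge\max(x,3/4)$. Hence $\log\{(1-\Phi(x))e^{L(x)}\}$ has derivative at most $-(1+x)/3$. An error of order $(1+x)\ve$ therefore occurs in each of these intervals. Finally, Theorem \ref{thm:chat} shows that the term $x^3\ve$ in \eqref{eq:cor1} is attained.
\end{remark}

\begin{remark}[What cannot be relaxed]
Take $m=n/2$ in Remark \ref{rem:sharp}, so that $X$ is asymptotically normal and $\ve\asymp n^{-1/2}$. The statistic $|X|$ has increments at most $\ve$ and a nonnormal limit, so a restriction on the order is necessary. The statistic $X^2$ is a DIPS with a chi-square limit, and $|D_\tau(X^2)|\le\ve(2|X|+\ve)$. By Proposition \ref{prop:mgf}, $\sqrt n\max_\tau|D_\tau(X^2)|$ has bounded exponential moments. Thus the maximum over $\pi$ in $\delta(W)$ cannot be replaced by an exponential moment.

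Optimality here refers to bounds in terms of $\ve$, for fixed $d$. The theorem gives no normal approximation when $\ve$ is not small, and we have not optimized the dependence on $d$.
\end{remark}

Independent random entries, possibly unbounded, can also be included.

\begin{theo}\label{thm:random}
Let $W$ be a real statistic of order at most $d$. Let $Y(\bi,\bk)$, $\bi,\bk\in[n]^d$, be independent centered random variables, independent of $\pi$, with variances $v(\bi,\bk)$. Suppose that $\delta\ge\delta(W)$ satisfies
\[
|\E Y(\bi,\bk)^r|\le\tfrac12r!\,v(\bi,\bk)\,\delta^{r-2}\quad(r\ge3),\qquad
\max_{j,\pi}\sum_{\bi\ni j}v(\bi,\pi(\bi))\le\delta^2 ,
\]
where $\bi\ni j$ means that $j$ occurs in $\bi$. Let $T=W+\sum_{\bi}Y(\bi,\pi(\bi))$ have variance $\sigma^2>0$. Then \eqref{eq:main}, the bound on $\lambda_r$ and Corollary \ref{cor:main} hold for $X=(T-\E T)/\sigma$ and $\ve=\delta/\sigma$.
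\end{theo}

For $d=1$ this contains Cram\'er's theorem \eqref{eq:classical}. Together with \eqref{eq:trunc}, it also contains Theorem 3.2 of \citet{LLL}, with the smaller error $(1+x)\delta+x^4\delta^2$.

\section{Applications}\label{sec:app}

We first revisit the examples of \citet{LSX}, and then consider a sparse graph statistic.

\subsection{Chatterjee's rank correlation coefficient}

For an i.i.d.\ sample from a pair of independent continuous variables, the normalized coefficient of \citet{Cha} has the law of
\[
W=\sqrt{\frac{5n}2}\Big(1-\frac{3\Gamma}{n^2-1}\Big),\qquad \Gamma=\sum_{i=1}^{n-1}|\pi(i+1)-\pi(i)|.
\]

\begin{theo}\label{thm:chat}
For all sufficiently large $n$, uniformly in $0\le x\le c\sqrt n$,
\[
\log\frac{\p(W>x)}{1-\Phi(x)}=\frac{\sqrt{10}}{42}\,\frac{x^3}{\sqrt n}+O\Big(\frac{1+x}{\sqrt n}+\frac{x^4}n\Big).
\]
\end{theo}

At $x=an^{1/6}$ the ratio tends to $\exp(\sqrt{10}\,a^3/42)$. So the zone of normal approximation is exactly $x=o(n^{1/6})$, and at its edge the normal approximation understates the $p$-value.

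\subsection{Descents, inversions and the Mann--Whitney--Wilcoxon statistic}

These three statistics have symmetric laws, so the cubic term vanishes.

\begin{theo}\label{thm:classical}
Let $X$ be the standardized number of descents or of inversions of $\pi$, and put $m=n$. Alternatively, let $X$ be the standardized Mann--Whitney--Wilcoxon statistic under the null hypothesis, with sample sizes $n_1,n_2$, and put $m=\min(n_1,n_2)$. Then
\[
\frac{\p(X>x)}{1-\Phi(x)}=1+O\Big(\frac{1+x}{\sqrt m}+\frac{x^4}m\Big),\qquad0\le x\le m^{1/4}.
\]
\end{theo}

These statistics can also be studied through their explicit generating functions. We include them to show what the general theorem gives. In particular, no balance between $n_1$ and $n_2$ is needed.

\subsection{The number of common edges of two graphs}

Let $G$ and $H$ be simple graphs on $[n]$, and let $N$ be the number of edges $e$ of $G$ for which $\pi(e)$ is an edge of $H$. Statistics of this form are used to test association \citep{FR}.

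\begin{theo}\label{thm:graph}
Let $n\ge4$, and let $G$ and $H$ be regular of degrees $p$ and $q$, where $1\le p\le q\le(n-1)/2$. Then Theorem \ref{thm:main} and Corollary \ref{cor:main} apply to $N$ with $d=2$ and $\ve=\sqrt{32p/q}$.
\end{theo}

For fixed $p$ this is informative as soon as $q\to\infty$. That condition is necessary, since an integer-valued variable with bounded variance cannot be asymptotically normal. By contrast, $n\ve^3\to0$ requires $q/n^{2/3}\to\infty$.

\section{Proof of main results}\label{sec:proof}

Subsection \ref{sub:cubes} restricts permutation statistics to discrete cubes, and Subsection \ref{sub:zero} states the zero-free theorem. Theorem \ref{thm:main} is deduced from it and two propositions in Subsection \ref{sub:deduce}. These three ingredients are proved in Subsections \ref{sub:zeroproof}--\ref{sub:tilt}. The lemmas are proved in Section \ref{sec:other}.

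We use Carath\'eodory's inequality twice. If $f(z)=\sum_{r\ge0}a_r(z-z_0)^r$ has nonnegative real part in $|z-z_0|<R$, then
\begin{equation}\label{eq:cara}
|a_r|\le2R^{-r}\re a_0,\qquad r\ge1.
\end{equation}

\subsection{Cubes of permutations}\label{sub:cubes}

For finite sets $I,J$ of the same size, let $\mathcal B(I,J)$ be the set of bijections $I\to J$. A \emph{cube} is a tuple $Q=(\pi;\tau_1,\dots,\tau_\nu)$, where $\pi\in\mathcal B(I,J)$, $\nu\ge0$, and the $\tau_s$ are disjoint transpositions of $I$. Its vertices are
\[
\pi_x=\pi\prod_{s:\,x_s=-1}\tau_s,\qquad x\in\{-1,1\}^\nu .
\]
For $g:\mathcal B(I,J)\to\mathbb C$, let $g_Q$ be the unique multi-affine polynomial on $\mathbb C^\nu$ with $g_Q(x)=g(\pi_x)$ for all $x\in\{-1,1\}^\nu$. If $g$ has order at most $d$, then $g_Q$ has degree at most $d$. Indeed, each term $\xi(\bi,\pi_x(\bi))$ depends on at most $d$ coordinates of $x$.

The next lemma consists of standard polynomial inequalities. For part (b), see \citet{FHKL}.

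\begin{lem}\label{lem:poly}
Let $P$ be multi-affine of degree at most $k\ge0$, with $|P|\le1$ on $\{-1,1\}^\nu$.
\begin{enumerate}
\item[(a)] If $\max_s|z_s|\le100$, then $|P(z)|\le201^k$.
\item[(b)] If $P$ is real, then $\sum_s|\partial_sP(1,\dots,1)|\le2k^2$.
\end{enumerate}
\end{lem}

\subsection{A zero-free theorem}\label{sub:zero}

Call $F:\mathcal B(I,J)\to\mathbb C$ \emph{admissible} if $|\partial_sF_Q(z)|\le1/200$ for every cube $Q$, every $s$, and every $z$ whose coordinates have modulus at most $100$.

\begin{theo}\label{thm:zero}
If $F$ is admissible, then $\sum_\pi e^{F(\pi)}\ne0$. In particular, $\E e^{F}\neq0$ whenever $F:S_n\to\mathbb C$ has order at most $d$ and $\delta(F)\le201^{-d}$.
\end{theo}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:deduce}

\begin{prop}\label{prop:mgf}
Let $W$ be real, of order at most $d$, with variance $\sigma^2$ and $\delta(W)\le\delta$. Then
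\[
\log\E e^{t(W-\E W)}\le32d\,\sigma^2t^2\qquad\text{for real $t$ with }|t|\le1/(32d^2\delta).
\]
\end{prop}

The second proposition is a form of the classical cumulant lemma \citep[Chapter 2]{SS}. We prove it for completeness.

\begin{prop}\label{prop:tilt}
Let $X$ have mean $0$ and variance $1$. Suppose that, for some $\eta>0$, $\E e^{|X|/\eta}<\infty$ and $|\gamma_r|\le r!\,\eta^{r-2}$ for $r\ge3$. Then $|\lambda_r|\le(50\eta)^{r-2}$, $\sup_x|\p(X\le x)-\Phi(x)|\le C\eta$, and
\[
\left|\frac{\p(X>x)}{1-\Phi(x)}\,e^{-L(x)}-1\right|\le C(1+x)\eta,\qquad0\le x\le1/(50\eta).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
The statistic $X$ has order at most $d$ and $\delta(X)\le\ve$. Put $R=201^{-d}/\ve$. By Theorem \ref{thm:zero}, $\E e^{zX}\ne0$ for $|z|\le R$. Hence $K(z)=\log\E e^{zX}$ has a holomorphic branch in $|z|<R$ with $K(0)=0$. Since $201^d\ge32d^2$, Proposition \ref{prop:mgf} gives, in this disc,
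\[
\re K(z)=\log|\E e^{zX}|\le\log\E e^{(\re z)X}\le32dR^2 .
\]
Applying \eqref{eq:cara} to $32dR^2-K$ yields $|\gamma_r|/r!\le64dR^{2-r}$, which is \eqref{eq:cum}. Proposition \ref{prop:tilt} with $\eta=64d\cdot201^d\ve$ gives the rest of the theorem and the Berry--Esseen bound.

If $\ve$ is smaller than a suitable $\ve_0(d,A)$, the other two claims of the corollary follow from \eqref{eq:cum}--\eqref{eq:trunc}. If $\ve\ge\ve_0$, they are trivial, because $x$ is then bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}\label{sub:zeroproof}

Suppose that $F$ has order at most $d$ and $\delta(F)\le201^{-d}$. Then $\partial_sF_Q$ has degree at most $d-1$ and is bounded by $\delta(F)/2$ on $\{-1,1\}^\nu$. By Lemma \ref{lem:poly}(a), $F$ is admissible. It therefore suffices to prove the first assertion.

Call $g:\mathcal B(I,J)\to\mathbb C$ \emph{positive} if $\re g_Q(z)\ge0$ for every cube $Q$ and every $z$ whose coordinates have modulus at most $100$. Put
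\[
Z=\sum_\pi e^{F(\pi)},\qquad\langle g\rangle=\frac1Z\sum_\pi g(\pi)e^{F(\pi)} .
\]
Define $Z_{ik}$ and $\langle g\rangle_{ik}$ in the same way, with all sums restricted to $\pi(i)=k$. Define $Z_{ik,jl}$ and $\langle g\rangle_{ik,jl}$ by restricting to $\pi(i)=k$ and $\pi(j)=l$. The set $\{\pi:\pi(i)=k\}$ is a copy of $\mathcal B(I\setminus\{i\},J\setminus\{k\})$, and its cubes are cubes of $\mathcal B(I,J)$. So restriction preserves admissibility and positivity.

We prove the following by induction on $m=|I|$, for all admissible $F$ and all positive $g$:
\begin{enumerate}
\item[$(A_m)$] $Z\ne0$ and $\re\langle g\rangle\ge0$.
\item[$(B_m)$] For all $i\in I$ and $k\in J$, we have $|Z_{ik}/Z|\le2/m$ and $|\langle g\rangle_{ik}-\langle g\rangle|\le\re\langle g\rangle$.
\end{enumerate}
For $m=0$ and $m=1$ there is only one bijection, and both statements are clear. Let $m\ge2$ and assume them for smaller sizes. In particular, all $Z_{ik}$ and $Z_{ik,jl}$ are nonzero. Fix $i\in I$ and distinct $k,l\in J$.

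\medskip
\noindent\emph{Step 1: exchanging two values.}
Let $j\ne i$. For $\omega\in\mathcal B(I\setminus\{i,j\},J\setminus\{k,l\})$, let $\omega^+$ be its extension by $i\mapsto k$, $j\mapsto l$, and let $\omega^-$ be its extension by $i\mapsto l$, $j\mapsto k$. For any function $f$ on $\mathcal B(I,J)$ and $w\in\mathbb C$, set
\[
f^w(\omega)=\frac{1+w}2f(\omega^+)+\frac{1-w}2f(\omega^-).
\]
If $Q=(\omega;\tau_1,\dots,\tau_\nu)$ and $Q'=(\omega^+;\tau_1,\dots,\tau_\nu,(i\,j))$, then
\[
(f^w)_Q(z)=f_{Q'}(z,w).
\]
Consequently, for $|w|\le100$, the function $F^w$ is admissible and $g^w$ is positive. The function $h=\partial_wF^w$ does not depend on $w$, and $h_Q(z)=\partial_wF_{Q'}(z,w)$. So $1/200-\theta h$ is positive for every complex $\theta$ with $|\theta|=1$.

Let $Z(w)$ and $\langle\cdot\rangle^w$ be the sum and the average formed with $F^w$. By $(A_{m-2})$, for $|w|\le100$,
\[
Z(w)\ne0,\qquad\Big|\frac{Z'(w)}{Z(w)}\Big|=|\langle h\rangle^w|\le\frac1{200},\qquad\re\langle g^w\rangle^w\ge0 .
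\]
Integrating $Z'/Z$ over $[-1,1]$ shows that $\zeta_j:=Z_{ik,jl}/Z_{il,jk}=Z(1)/Z(-1)$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta_j-1|\le\beta:=e^{1/100}-1<0.0101 .
\end{equation}
The function $w\mapsto\langle g^w\rangle^w$ is holomorphic with nonnegative real part in $|w+1|<99$. Its values at $-1$ and $1$ are $u_j:=\langle g\rangle_{il,jk}$ and $u'_j:=\langle g\rangle_{ik,jl}$. By \eqref{eq:cara},
\begin{equation}\label{eq:u}
|u_j'-u_j|\le2\re u_j\sum_{r\ge1}\Big(\frac2{99}\Big)^r=\frac4{97}\re u_j .
\end{equation}

\noindent\emph{Step 2: comparing the sums.}
For $j\ne i$, put $q_j=Z_{il,jk}/Z_{il}$ and $q_j'=Z_{ik,jl}/Z_{ik}$. Each value has exactly one preimage, so $\sum_jq_j=\sum_jq_j'=1$. By $(B_{m-1})$,
\[
\sum_j|q_j|\le2,\qquad\sum_j|q'_j|\le2 .
\]
The ratio $\zeta=Z_{ik}/Z_{il}$ equals $\sum_jq_j\zeta_j$, so $|\zeta-1|\le2\beta$ by \eqref{eq:zeta}. Summing over $k$ gives $|Z/Z_{il}-m|\le2\beta m$. Thus $Z\neq0$ and $|Z_{il}/Z|\le2/m$, and this holds for all $i$ and $l$. Also $q'_j=q_j\zeta_j/\zeta$, whence
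\begin{equation}\label{eq:q}
\sum_j|q_j'-q_j|\le\frac{6\beta}{1-2\beta}\le\frac1{16}.
\end{equation}

\noindent\emph{Step 3: comparing the averages.}
Put $v_l=\langle g\rangle_{il}=\sum_jq_ju_j$ and $v_k=\langle g\rangle_{ik}=\sum_jq_j'u_j'$. By $(B_{m-1})$ applied on $\{\pi(i)=l\}$, we have $|u_j-v_l|\le\re v_l$, and so $\re u_j\le2\re v_l$. Since $\sum_j(q_j'-q_j)=0$,
\[
v_k-v_l=\sum_jq_j'(u_j'-u_j)+\sum_j(q_j'-q_j)(u_j-v_l).
\]
Now \eqref{eq:u} and \eqref{eq:q} give
\[
|v_k-v_l|\le\Big(\frac{16}{97}+\frac1{16}\Big)\re v_l\le\frac14\re v_l .
\]
This holds for every $k$. Therefore
\[
|\langle g\rangle-v_l|\le\sum_k\Big|\frac{Z_{ik}}Z\Big|\,|v_k-v_l|\le\frac12\re v_l .
\]
It follows that $\re\langle g\rangle\ge\frac12\re v_l\ge|\langle g\rangle_{il}-\langle g\rangle|$. As $i$ and $l$ were arbitrary, $(A_m)$ and $(B_m)$ are proved. \qed

\subsection{Proof of Proposition \ref{prop:mgf}}

We need two lemmas. Sums over $\tau$ run over all $\binom n2$ transpositions, and $\Ent f=\E f\log f-\E f\log\E f$.

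\begin{lem}\label{lem:grad}
If $g:S_n\to\mathbb R$ has order at most $d$, then
\[
\max_\pi\sum_\tau|D_\tau g(\pi)|\le4d^2n\max|g|,\qquad\E\sum_\tau(D_\tau g)^2\le4dn\Var g .
\]
\end{lem}

The second lemma is a form of the modified logarithmic Sobolev inequality for random transpositions \citep{GQ,Goel,BT}.

\begin{lem}\label{lem:mlsi}
For every $f:S_n\to\mathbb R$,
\begin{align}
\Ent e^f&\le\frac2n\,\E\Big\{e^f\sum_\tau(D_\tau f)_+^2\Big\},\label{eq:mlsi}\\
\Var f&\le\frac4n\,\E\sum_\tau(D_\tau f)_+^2=\frac2n\,\E\sum_\tau(D_\tau f)^2.\label{eq:poincare}
\end{align}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:mgf}]
Assume $\E W=0$, and put $V=n^{-1}\sum_\tau(D_\tau W)^2$. Lemma \ref{lem:grad} gives $\E V\le4d\sigma^2$. We first bound an exponential moment of $V$.

Fix $\pi$. Define a vector $y$ and a matrix $H$, indexed by transpositions, by
\[
y_\tau=D_\tau W(\pi),\qquad H_{\rho\tau}=D_\tau W(\pi)-D_\tau W(\pi\rho).
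\]
For fixed $\tau$, we have $H_{\rho\tau}=D_\rho g(\pi)$ with $g=D_\tau W$. For fixed $\rho$, we have $H_{\rho\tau}=D_\tau\tilde g(\pi)$ with $\tilde g(\omega)=W(\omega)-W(\pi\rho\pi^{-1}\omega)$. Left and right translations only relabel the array, so $g$ and $\tilde g$ have order at most $d$. Both are bounded by $\delta$, since a conjugate of a transposition is a transposition. By Lemma \ref{lem:grad}, all absolute row and column sums of $H$ are at most $4d^2n\delta$. By Schur's test, so is its Euclidean operator norm.

Since $a^2-b^2\le2a(a-b)$, we have $D_\rho V(\pi)\le(2/n)(Hy)_\rho$. As $\|y\|^2=nV(\pi)$,
\[
\sum_\rho(D_\rho V)_+^2\le64d^4\delta^2nV .
\]
Put $B=128d^4\delta^2$ and $G(\lambda)=\log\E e^{\lambda V}$. For $\lambda>0$, \eqref{eq:mlsi} gives $\Ent e^{\lambda V}\le B\lambda^2\E Ve^{\lambda V}$, that is, $(G(\lambda)/\lambda)'\le BG'(\lambda)$. Integration gives $G(\lambda)/\lambda\le\E V+BG(\lambda)$. From now on take $\lambda=1/(2B)$, so that
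\[
G(\lambda)\le2\lambda\E V\le8d\lambda\sigma^2 .
\]

Apply \eqref{eq:mlsi} to $tW$, and use the entropy inequality $\E fU\le\Ent f+\E f\log\E e^U$ with $f=e^{tW}$ and $U=\lambda V$. This gives
\[
\Ent e^{tW}\le2t^2\,\E Ve^{tW}\le\frac{2t^2}\lambda\Ent e^{tW}+16d\sigma^2t^2\,\E e^{tW}.
\]
For $|t|\le1/(32d^2\delta)$ we have $2t^2/\lambda\le1/2$, so $\Ent e^{tW}\le32d\sigma^2t^2\E e^{tW}$. Equivalently, the derivative of $t^{-1}\log\E e^{tW}$ is at most $32d\sigma^2$. This function tends to $0$ as $t\to0$, which proves the claim for $t>0$. For $t<0$, replace $W$ by $-W$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tilt}}\label{sub:tilt}

The series $K(z)=z^2/2+\sum_{r\ge3}\gamma_rz^r/r!$ converges in $|z|<1/\eta$, and $\E e^{zX}=e^{K(z)}$ there. For $|z|\le1/(20\eta)$,
\begin{equation}\label{eq:K}
|K'''(z)|\le\frac{6\eta}{(1-\eta|z|)^4}\le8\eta,\qquad|K''(z)-1|\le8\eta|z|,\qquad|K'(z)-z|\le4\eta|z|^2 .
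\end{equation}
For complex $|x|\le1/(50\eta)$, the map $t\mapsto x+t-K'(t)$ is therefore a contraction of the disc $|t|\le1/(40\eta)$ into itself. Its fixed point $t=t(x)$ is holomorphic in $x$ and real for real $x$. It satisfies $|t-x|\le4\eta|t|^2\le|t|/10$. Hence
\begin{equation}\label{eq:tx}
|L'(x)|=|x-t(x)|\le5\eta|x|^2\le|x|/10 .
\end{equation}
Thus $|L(x)|\le2\eta|x|^3$, and Cauchy's estimate gives the bound on $\lambda_r$.

Now let $0\le x\le1/(50\eta)$, $t=t(x)\ge0$ and $s=K''(t)^{1/2}$, so that $s^2\in[0.8,1.2]$. Put $Y=(X-x)/s$ and $d\tilde\p=e^{tX-K(t)}d\p$. For real $|u|\le1/(50\eta)$, Taylor's formula and \eqref{eq:K} give
\[
\tilde\E e^{\mathrm iuY}=\exp\{K(t+\mathrm iu/s)-K(t)-\mathrm iux/s\}=e^{-u^2/2+\theta},\qquad|\theta|\le2\eta|u|^3\le u^2/25 .
\]
So $|\tilde\E e^{\mathrm iuY}-e^{-u^2/2}|\le2\eta|u|^3e^{-u^2/4}$ in this range. Esseen's smoothing inequality yields $\sup_y|\tilde\p(Y\le y)-\Phi(y)|\le C\eta$. The case $x=0$ is the stated Berry--Esseen bound.

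Let $M(u)=\int_0^\infty e^{-uy}\,d\Phi(y)=e^{u^2/2}(1-\Phi(u))$. The function $y\mapsto e^{-tsy}\mathbf 1\{y>0\}$ has total variation at most $2$, so
\[
\p(X>x)=e^{K(t)-tx}\,\tilde\E\big[e^{-tsY}\mathbf 1\{Y>0\}\big]=e^{L(x)-x^2/2}\{M(ts)+O(\eta)\}.
\]
By \eqref{eq:K} and \eqref{eq:tx}, $ts\ge x/2$ and $|ts-x|\le C\eta x^2$. Since $|M'(u)|\le C(1+u)^{-2}$ for $u\ge0$, we get $M(ts)=M(x)+O(\eta)$. Finally $M(x)\ge c/(1+x)$, and the result follows. \qed

\section{Proof of other results}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:random}}

Set to zero the entries $Y(\bi,\bk)$ for which $\bk=\pi(\bi)$ is impossible. Then all variances are at most $\delta^2$. Put
\[
U=\sum_{\bi}v(\bi,\pi(\bi)),\qquad U_j=\sum_{\bi\ni j}v(\bi,\pi(\bi))\le\delta^2,\qquad R=\frac{201^{-d}}{2\delta}.
\]
Conditioning on $\pi$ gives $\sigma^2=\Var W+\E U$.

Let $|z|\le R$. For an entry $Y$ with variance $v$, the moment condition gives $\E e^{|zY|}\le2\E\cosh(|z|Y)<\infty$ and $|\E e^{zY}-1|\le v|z|^2\le1/4$. The principal logarithm $\ell$ of $\E e^{zY}$ thus satisfies $|\ell|\le2v|z|^2$. By independence, $\E e^{zT}=\E e^F$, where $F=zW+\sum_{\bi}\ell(\bi,\pi(\bi))$. This function has order at most $d$, and
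\[
\delta(F)\le|z|\delta+8|z|^2\delta^2\le201^{-d}.
\]
Hence $\E e^{zT}\ne0$ by Theorem \ref{thm:zero}.

Next, $D_{(i\,j)}U\le U_i+U_j\le2\delta^2$ and $\sum_jU_j\le dU$. So \eqref{eq:poincare} gives $\Var U\le8d\delta^2\E U$. For real $|t|\le R$, it follows that $\delta(W+tU)\le2\delta$ and $\Var(W+tU)\le2\sigma^2$. Use $\E e^{tY}\le e^{vt^2}$ and apply Proposition \ref{prop:mgf} to $W+tU$:
\[
\log\E e^{t(T-\E T)}\le\log\E e^{t(W-\E W)+t^2U}\le t^2\E U+64d\sigma^2t^2\le65d\sigma^2t^2 .
\]
As in Subsection \ref{sub:deduce}, \eqref{eq:cara} now gives $|\gamma_r|\le130d\,r!\,(2\cdot201^d\ve)^{r-2}$. Proposition \ref{prop:tilt} applies with $\eta=260d\cdot201^d\ve$, and the corollary follows as before. \qed

\subsection{Proof of Theorem \ref{thm:chat}}

We have $\E\Gamma=(n^2-1)/3$ and $\delta(\Gamma/n)\le4$. It remains to estimate the second and third central moments.

Put $m_k=\sum_l|k-l|/n$ and
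\[
u_k=\frac1{n-2}\Big(m_k-\frac{\sum_lm_l}{2(n-1)}\Big),\qquad a_{kl}=\frac{|k-l|}n-u_k-u_l\quad(k\ne l),\qquad a_{kk}=0 .
\]
The symmetric matrix $(a_{kl})$ has zero row sums. For $k<l$, we have $a_{kl}=h(k/n,l/n)+O(1/n)$, where $h(x,y)=\frac13-x^2-(1-y)^2$. Under the uniform law on $0<x<y<1$, the first three moments of $x^2+(1-y)^2$ are $1/3$, $7/45$ and $3/35$. For a pair $e=\{i,j\}$, the variable $A_e=a_{\pi(i)\pi(j)}$ is therefore bounded and satisfies
\[
\E A_e=0,\qquad\E A_e^2=\frac2{45}+O(1/n),\qquad\E A_e^3=-\frac4{945}+O(1/n).
\]

Let $B$ be a set of at most four positions. Since the row sums vanish, $\E(A_e\mid\pi|_B)=O(1/n)$ if $|e\cap B|=1$, while
\begin{equation}\label{eq:cond}
\E(A_e\mid\pi|_B)=\frac{2\sum_{f\subset B,\,|f|=2}A_f}{(n-|B|)(n-|B|-1)}\qquad\text{if }e\cap B=\emptyset .
\end{equation}
Thus $\E A_{e_1}A_{e_2}A_{e_3}$ is $O(n^{-1})$ if some vertex lies in exactly one $e_s$, and is $O(n^{-2})$ if one $e_s$ is disjoint from the other two. It is $O(n^{-3})$ if all three are disjoint. To see the last claim, apply \eqref{eq:cond} with $B=e_1\cup e_2$, and then apply the first estimate to each $\E A_{e_1}A_{e_2}A_f$.

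Let $T=\sum_eA_e$, summed over the $n$ edges of the cycle $1,2,\dots,n,1$. There are $O(n^k)$ triples of edges whose union has $k$ components. In a connected triple, some vertex lies in exactly one $e_s$ unless $e_1=e_2=e_3$. Hence the nondiagonal triples contribute $O(1)$ to $\E T^3$. The same argument applies to pairs, so
\[
\E T^2=\frac{2n}{45}+O(1),\qquad\E T^3=-\frac{4n}{945}+O(1).
\]

Now $(\Gamma-\E\Gamma)/n=T-S$, where $S$ is the centered version of $|\pi(1)-\pi(n)|/n$. At most two transpositions turn a uniform permutation into one that is uniform given prescribed values of $\pi(1)$ and $\pi(n)$. Since $\delta(T)\le4$,
\[
\E(T\mid\pi(1),\pi(n))=O(1),\qquad\E(T^2\mid\pi(1),\pi(n))=\E T^2+O(\sqrt n).
\]
So $\E TS$ and $\E TS^2$ are $O(1)$, and $\E T^2S=O(\sqrt n)$. It follows that $\E W=0$ and $\Var W=1+O(1/n)$, and that $X=W/\sqrt{\Var W}$ has
\[
\gamma_3=\frac4{945}\Big(\frac{45}2\Big)^{3/2}\frac1{\sqrt n}+O(1/n)=\frac{\sqrt{10}}{7\sqrt n}+O(1/n).
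\]
Apply \eqref{eq:main} and \eqref{eq:trunc} with $\ve=C/\sqrt n$ at the point $x'=x/\sqrt{\Var W}=x(1+O(1/n))$. Replacing $x'$ by $x$ changes $\log(1-\Phi)$ by $O((1+x^2)/n)$. Also $\gamma_3x'^3/6=\sqrt{10}\,x^3/(42\sqrt n)+O(x^3/n)$. Both errors are $O((1+x^4)/n)$. \qed

\subsection{Proof of Theorems \ref{thm:classical} and \ref{thm:graph}}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The number of descents has increments at most $4$ and variance $(n+1)/12$. The number of inversions has increments at most $2n$ and variance $n(n-1)(2n+5)/72$. Up to sign and an additive constant, the Mann--Whitney--Wilcoxon statistic is $\sum_{i\le n_1}\pi(i)$, where $n=n_1+n_2$. It has increments at most $n$ and variance $n_1n_2(n+1)/12$. In each case we may take $\ve=C/\sqrt m$. Replacing $\pi$ by $n+1-\pi$ changes $X$ into $-X$, so $\E X^3=0$. Now apply Corollary \ref{cor:main}.
\end{proof}

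\begin{proof}[Proof of Theorem \ref{thm:graph}]
A transposition affects at most $2p$ edges of $G$, so $\delta(N)\le2p$. For pairs $e\subset[n]$, put $a_e=\mathbf 1\{e\in G\}-p/(n-1)$ and $b_e=\mathbf 1\{e\in H\}-q/(n-1)$. Then $N-\E N=\sum_ea_eb_{\pi(e)}$.

By regularity, the $a_e$ sum to zero over the pairs containing any given vertex. So the sums of $a_ea_f$ over equal, adjacent and disjoint ordered pairs $(e,f)$ are $\|a\|^2$, $-2\|a\|^2$ and $\|a\|^2$, and likewise for $b$. The pair $(\pi(e),\pi(f))$ is uniform among pairs of the same type. Hence
\[
\Var N=\frac{\|a\|^2\|b\|^2}{\binom n2}\bigg(1+\frac4{2(n-2)}+\frac1{\binom{n-2}2}\bigg)
=\frac{npq}{2(n-3)}\Big(1-\frac p{n-1}\Big)\Big(1-\frac q{n-1}\Big)\ge\frac{pq}8 .
\]
Thus $\delta(N)^2/\Var N\le32p/q$.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Since $P$ is multi-affine, $|P|\le1$ on $[-1,1]^\nu$.

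(a) Put $b=201$ and
\[
a_s=\frac{2\re z_s}{b+b^{-1}}+\mathrm i\,\frac{2\im z_s}{b-b^{-1}}.
\]
Then $|a_s|\le1$ and $z=(ab+\bar ab^{-1})/2$. The function $f(\zeta)=\zeta^kP((a\zeta^{-1}+\bar a\zeta)/2)$ is a polynomial in $\zeta$. When $|\zeta|=1$, the argument of $P$ lies in $[-1,1]^\nu$, so $|f(\zeta)|\le1$. The maximum principle gives $b^{-k}|P(z)|=|f(1/b)|\le1$.

(b) Let $S$ be the set of $s$ with $\partial_sP(1,\dots,1)>0$. Set $x_s=u$ for $s\in S$ and $x_s=1$ otherwise. This gives a polynomial in $u$ of degree at most $k$, bounded by $1$ on $[-1,1]$. By Markov's inequality for polynomials, its derivative at $1$ is at most $k^2$. That derivative is $\sum_{s\in S}\partial_sP(1,\dots,1)$. The negative derivatives are treated in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
Divide the transpositions $(i\,j)$ into $n$ classes according to $i+j$ modulo $n$. Each class $\{\tau_1,\dots,\tau_\nu\}$ consists of disjoint transpositions, so $Q=(\pi;\tau_1,\dots,\tau_\nu)$ is a cube. We have $D_{\tau_s}g(\pi)=2\partial_sg_Q(1,\dots,1)$. By Lemma \ref{lem:poly}(b), each class contributes at most $4d^2\max|g|$ to the first sum.

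For the second sum, write $g_Q(x)=\sum_{|S|\le d}c_S\prod_{s\in S}x_s$. Let $x$ be uniform on $\{-1,1\}^\nu$ and independent of $\pi$. Then
\[
\E\Big(\sum_s\big(D_{\tau_s}g(\pi_x)\big)^2\,\Big|\,\pi\Big)=4\sum_S|S|c_S^2\le4d\Var(g(\pi_x)\mid\pi).
\]
Since $\pi_x$ is uniform on $S_n$, taking expectations shows that each class contributes at most $4d\Var g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mlsi}]
We recall the usual induction. The function $\psi(u,v)=(u-v)(\log u-\log v)$ is jointly convex. For $g>0$, put $\mathcal D(g)=\sum_\tau\E\psi(g(\pi),g(\pi\tau))$. We claim that $\Ent g\le\mathcal D(g)/n$, which is trivial for $n=1$.

Let $g_i(k)=\E(g\mid\pi(i)=k)$, viewed as a function of a uniform $k\in[n]$. Then
\[
\Ent g=\E\Ent(g\mid\pi(i))+\Ent g_i .
\]
By the induction hypothesis, the sum over $i$ of the first term is at most $\frac{n-2}{n-1}\mathcal D(g)$. For the second term, note that $\pi\mapsto(k\,l)\pi$ maps $\{\pi(i)=k\}$ bijectively onto $\{\pi(i)=l\}$. Two uses of Jensen's inequality give
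\[
\Ent g_i\le\Cov(g_i,\log g_i)=\frac1{2n^2}\sum_{k\ne l}\psi(g_i(k),g_i(l))\le\frac1{2n}\sum_{j\ne i}\E\psi\big(g(\pi),g(\pi\circ(i\,j))\big).
\]
Summing over $i$, we get $n\Ent g\le(\frac{n-2}{n-1}+\frac1n)\mathcal D(g)\le\mathcal D(g)$, as claimed.

Take $g=e^f$. The pair $(\pi,\pi\tau)$ is exchangeable, and $\psi(e^a,e^b)\le e^a(a-b)^2$ for $a\ge b$. This gives \eqref{eq:mlsi}. Applying \eqref{eq:mlsi} to $sf$ and letting $s\downarrow0$ gives \eqref{eq:poincare}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Barbour and Chen(2005)]{BC}
Barbour, A.~D. and Chen, L.~H.~Y. (2005). The permutation distribution of matrix correlation statistics. In \emph{Stein's Method and Applications}, 223--245. Singapore Univ. Press.

\bibitem[Barvinok(2016)]{Bar}
Barvinok, A. (2016). Computing the permanent of (some) complex matrices. \emph{Found. Comput. Math.} 16, 329--342.

\bibitem[Barvinok and Sober\'on(2016)]{BS}
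Barvinok, A. and Sober\'on, P. (2016). Computing the partition function for graph homomorphisms with multiplicities. \emph{J. Combin. Theory Ser. A} 137, 1--26. arXiv:1410.1842.

\bibitem[Bobkov and G\"otze(1999)]{BG}
Bobkov, S.~G. and G\"otze, F. (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163, 1--28.

\bibitem[Bobkov and Tetali(2006)]{BT}
Bobkov, S.~G. and Tetali, P. (2006). Modified logarithmic Sobolev inequalities in discrete settings. \emph{J. Theoret. Probab.} 19, 289--336.

\bibitem[Bolthausen(1984)]{Bol}
Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66, 379--386.

\bibitem[Boucheron et al.(2003)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2003). Concentration inequalities using the entropy method. \emph{Ann. Probab.} 31, 1583--1614.

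\bibitem[Chatterjee(2021)]{Cha}
Chatterjee, S. (2021). A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.} 116, 2009--2022.

\bibitem[Chen et al.(2013)]{CFS}
Chen, L.~H.~Y., Fang, X. and Shao, Q.-M. (2013). From Stein identities to moderate deviations. \emph{Ann. Probab.} 41, 262--293.

\bibitem[Daniels(1944)]{Dan}
Daniels, H.~E. (1944). The relation between measures of correlation in the universe of sample permutations. \emph{Biometrika} 33, 129--135.

\bibitem[D\"oring et al.(2022)]{DJS}
D\"oring, H., Jansen, S. and Schubert, K. (2022). The method of cumulants for the normal approximation. \emph{Probab. Surv.} 19, 185--270.

\bibitem[Dubail(2024)]{Dub}
Dubail, B. (2024). Cutoff for mixtures of permuted Markov chains: reversible case. arXiv:2401.03937.

\bibitem[Fang and R\"ollin(2015)]{FaR}
Fang, X. and R\"ollin, A. (2015). Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics. \emph{Bernoulli} 21, 2157--2189.

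\bibitem[Filmus et al.(2016)]{FHKL}
Filmus, Y., Hatami, H., Keller, N. and Lifshitz, N. (2016). On the sum of the $L_1$ influences of bounded functions. \emph{Israel J. Math.} 214, 167--192.

\bibitem[Friedman and Rafsky(1983)]{FR}
Friedman, J.~H. and Rafsky, L.~C. (1983). Graph-theoretic measures of multivariate association and prediction. \emph{Ann. Statist.} 11, 377--391.

\bibitem[Frolov(2019)]{Fro}
Frolov, A.~N. (2019). On large deviations for combinatorial sums. arXiv:1901.04244.

\bibitem[Fulman(2004)]{Ful}
Fulman, J. (2004). Stein's method and non-reversible Markov chains. In \emph{Stein's Method: Expository Lectures and Applications}. IMS Lecture Notes Monogr. Ser. 46.

\bibitem[Gao and Quastel(2003)]{GQ}
Gao, F. and Quastel, J. (2003). Exponential decay of entropy in the random transposition and Bernoulli--Laplace models. \emph{Ann. Appl. Probab.} 13, 1591--1600.

\bibitem[Goel(2004)]{Goel}
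Goel, S. (2004). Modified logarithmic Sobolev inequalities for some models of random walk. \emph{Stochastic Process. Appl.} 114, 51--79.

\bibitem[Liu, Liu and Lu(2026)]{LLL}
Liu, H.-L., Liu, S.-H. and Lu, D. (2026). Refined Cram\'er-type moderate deviations by Stein's method under dependence. arXiv:2610.29078.

\bibitem[Liu, Shao and Xu(2026)]{LSX}
Liu, S.-H., Shao, Q.-M. and Xu, J.-Y. (2026). Cram\'er-type moderate deviation for double index permutation statistics. arXiv:2603.25459.

\bibitem[Liu and Zhang(2023)]{LZ}
Liu, S.-H. and Zhang, Z.-S. (2023). Cram\'er-type moderate deviations under local dependence. \emph{Ann. Appl. Probab.} 33, 4747--4797.

\bibitem[Michelen and Sahasrabudhe(2019)]{MS}
Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

\bibitem[Petrov(1975)]{Pet}
Petrov, V.~V. (1975). \emph{Sums of Independent Random Variables}. Springer.

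\bibitem[Saulis and Statulevi\v{c}ius(1991)]{SS}
Saulis, L. and Statulevi\v{c}ius, V.~A. (1991). \emph{Limit Theorems for Large Deviations}. Kluwer.

\bibitem[Zhao et al.(1997)]{ZBCL}
Zhao, L., Bai, Z., Chao, C.-C. and Liang, W.-Q. (1997). Error bound in a central limit theorem of double-indexed permutation statistics. \emph{Ann. Statist.} 25, 2210--2227.

\bibitem[Zou et al.(2026)]{ZXDH}
Zou, M., Xu, J., Ding, P. and Han, F. (2026). Decoupling and randomization for double-indexed permutation statistics. arXiv:2601.20018.

\end{thebibliography}

\end{document}
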